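\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A parity obstruction to isomorphism of tensor algebras\\
of piecewise conjugate systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

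\begin{document}
\maketitle

\begin{abstract}
Bilich disproved a conjecture of Davidson and Katsoulis by finding two
piecewise conjugate systems of four maps on a two-dimensional space with
non-isomorphic tensor algebras. His proof depends on a computer calculation.
We give a short proof by hand, which comes down to the fact that $S_3$ has an
odd number of odd elements. Our systems are given by explicit formulas and act
on a compact polyhedron.
\end{abstract}

\section{Introduction}

An $n$-variable dynamical system $(X,\sigma)$ is a compact Hausdorff space $X$
with continuous self-maps $\sigma_1,\dots,\sigma_n$. It is encoded by its
\emph{covariance algebra} $\cA_0(X,\sigma)$, the unital complex algebra
obtained from $C(X)$ by adjoining elements $\fs_1,\dots,\fs_n$ subject only to
\begin{equation}\label{e:cov}
  f\fs_i=\fs_i(f\circ\sigma_i),\qquad f\in C(X),\quad 1\le i\le n.
\end{equation}
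Completing this algebra with respect to the representations in which $C(X)$
acts by a $*$-representation and $(\fs_1,\dots,\fs_n)$ is a row contraction
gives the \emph{tensor algebra} $\cA(X,\sigma)$.

How much of the system do these algebras remember? For $n=1$, the tensor
algebra determines the system up to conjugacy~\cite{DK08}. For general $n$,
Davidson and Katsoulis~\cite{DK11} proved that it determines the system up to
\emph{piecewise conjugacy}, a relation that allows the maps to be relabelled
locally. They proved the converse when $n\le3$ or $\dim X\le1$, and conjectured
that it always holds~\cite[Conjecture~3.26]{DK11}. Bilich showed that it fails
in the first remaining case~\cite[Theorem~7.4]{Bilich}. The purpose of this
paper is to give a simpler proof of his result.

\begin{theorem*}[\ref{t:main}]
There are two piecewise conjugate $4$-variable dynamical systems on a compact
metrizable space of dimension two for which neither the tensor algebras nor the
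covariance algebras are algebraically isomorphic. The space can be taken to be
a polyhedron.
\end{theorem*}

Our approach keeps Bilich's starting point. An isomorphism should produce a
matrix-valued function with prescribed block structure on the $2$-skeleton of
the simplex with vertex set $S_4$, and the minors of this function should
obstruct its existence. (The simplex itself goes back to
\cite[Conjecture~3.31]{DK11}.) We replace three steps of his proof.
\begin{enumerate}
\item In~\cite{Bilich}, such functions are classified up to homotopy on the
$1$-skeleton. The extension problem becomes a linear system, which is shown to
be inconsistent by a machine computation of two ranks over $\mathbb F_2$, equal
to $462$ and $463$. We instead take one logarithm of each minor. This produces
an integer-valued function on $S_4$, which a double count rules out.
\item The quotient space and the gluing of locally defined maps are replaced by
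the single formula~\eqref{e:ab}.
\item To deal with the unknown homeomorphism induced by an isomorphism, Bilich
makes his systems rigid by attaching infinitely many isolated points. We use
two copies of the $2$-skeleton, and the homeomorphism cancels when the copies
are compared.
\end{enumerate}
The remaining step, from an algebra isomorphism to a matrix-valued function,
follows the argument of \cite[Section~5.2]{Bilich}, which is adapted there from
Dor-On~\cite{DorOn}. We prove the part that we need. Apart from textbook facts,
the only result we quote is the realization of the two algebras on Fock space.

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:obstruction} contains
the obstruction. Section~\ref{s:algebras} treats the algebras. The two systems
are defined in Section~\ref{s:construction} and distinguished in
Section~\ref{s:final}.

We end with some related work. Intertwining matrices like those in
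Section~\ref{s:algebras} were studied by Kakariadis and Katsoulis~\cite{KK},
and Katsoulis and Ramsey~\cite{KR} used unitary ones to classify tensor
algebras up to completely isometric isomorphism. For topological graphs,
Frausino, Ng and Sims~\cite{FNS} proposed to separate the bimodules of locally
conjugate graphs using a covering space with a non-trivial associated vector
bundle, and Kettner~\cite{Kettner} exhibited such a covering. That bundle is
always trivial for a multivariable dynamical system, so it cannot serve as the
obstruction here.

\section{Preliminaries and notation}\label{s:prelim}

Let $S_4$ be the group of permutations of $\bar4=\{1,2,3,4\}$, let $e$ be its
identity, and let $S_3$ be the stabilizer of $4$. For $J\subset\bar4$, we write
$J^c$ for the complement and $\one_J$ for the indicator function, and we set
$P_J=\diag(\one_J(1),\dots,\one_J(4))$.

Let $Y$ be the $2$-skeleton of the simplex with vertex set $S_4$. Its points
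are the convex combinations $y=\sum_g y_g\,g\in\R^{S_4}$ with at most three
non-zero coefficients. For a non-empty set $F\subset S_4$, let $Y(F)$ consist
of the points of $Y$ with $y_g=0$ for all $g\notin F$. This is again the
$2$-skeleton of a simplex, so it is a connected and simply connected
polyhedron. Hence a continuous function $Y(F)\to\Z$ is constant, and a
continuous function $Y(F)\to\C\setminus\{0\}$ has a continuous logarithm.

Let $\Pi$ be the set of pairs $(I,J)$ of non-empty subsets of $\bar4$ with
$|I|=|J|$. For $(I,J)\in\Pi$, put
\[
  F_{I,J}=\{g\in S_4: g(J)=I\},\qquad Y_{I,J}=Y(F_{I,J}).
\]
If $|I|=|J|=2$, then $F_{I,J}$ has four elements, and we call it a
\emph{square}. In subscripts, we omit the braces around singletons.

\section{An obstruction on the 2-skeleton}\label{s:obstruction}

\subsection{Signed sums over squares}

For a function $L\colon S_4\to\Z$ and a subset $F\subset S_4$, write
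\[
  L[F]=\sum_{g\in F}\sgn(g)L(g).
\]

\begin{lemma}\label{l:parity}
No function $L\colon S_4\to\Z$ satisfies both $(-1)^{L(g)}=\sgn(g)$ for all
$g\in S_4$ and $L[F]=0$ for all squares $F$.
\end{lemma}

\begin{proof}
Suppose that $L$ does. The six squares $F_{I,\{1,2\}}$ partition $S_4$, so
$L[S_4]=0$. Now consider the nine squares $F_{\{i,4\},\{j,4\}}$ with
$1\le i,j\le3$. A permutation $g\in S_3$ lies in exactly three of them, those
with $i=g(j)$. Any other $g$ lies in exactly one, the one with $i=g(4)$ and
$j=g^{-1}(4)$. Summing over the nine squares gives
\[
  0=L[S_4]+2L[S_3],
\]
so $L[S_3]=0$. But $L[S_3]$ is a sum of three even and three odd integers.
\end{proof}

\subsection{Logarithms of minors}

\begin{theorem}\label{t:obstruction}
There is no continuous map $u\colon Y\to\GL_4(\C)$ such that
\begin{equation}\label{e:block}
  P_I\,u(y)=u(y)\,P_J
  \qquad\text{for all $(I,J)\in\Pi$ and $y\in Y_{I,J}$.}
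\end{equation}
\end{theorem}

\begin{proof}
Suppose that $u$ exists, and let $m_{I,J}$ be its minor with rows $I$ and
columns $J$. Condition~\eqref{e:block} says that, on $Y_{I,J}$, the entries of
$u$ vanish outside $I\times J$ and $I^c\times J^c$. For $|I|=|J|<4$, it follows
that
\begin{equation}\label{e:det}
  \det u=\pm\,m_{I,J}\,m_{I^c,J^c}\qquad\text{on }Y_{I,J}=Y_{I^c,J^c}.
\end{equation}
Also $m_{\bar4,\bar4}=\det u$. Thus, for every $(I,J)\in\Pi$, the minor
$m_{I,J}$ has no zeros on $Y_{I,J}$, and we may fix a continuous function
\[
  \ell_{I,J}\colon Y_{I,J}\to\C
  \qquad\text{with}\qquad
  m_{I,J}=\exp\bigl(\pi\sqrt{-1}\,\ell_{I,J}\bigr).
\]
For $g\in S_4$ and non-empty $J\subset\bar4$, we evaluate these functions at
the vertex $g$ and set
\[
  L_J(g)=\ell_{g(J),J}(g)-\sum_{j\in J}\ell_{g(j),j}(g),
  \qquad L=L_{\bar4}.
\]
We will show that $L$ contradicts Lemma~\ref{l:parity}.

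First, \emph{$L_J(g)$ is an integer that depends only on the restriction
$g|_J$.} Indeed, let $F$ be the set of permutations that agree with $g$ on $J$.
Then $Y(F)$ is contained in $Y_{g(J),J}$ and in $Y_{g(j),j}$ for each $j\in J$.
So on $Y(F)$, each column $j\in J$ of $u$ has its only non-zero entry in row
$g(j)$, and
\begin{equation}\label{e:monomial}
  m_{g(J),J}=\pm\prod_{j\in J}m_{g(j),j}.
\end{equation}
Hence $\ell_{g(J),J}-\sum_{j\in J}\ell_{g(j),j}$ is integer-valued on $Y(F)$,
and therefore constant. Its value at a vertex $g'\in F$ is $L_J(g')$, which
proves the claim. For $J=\bar4$, the sign in~\eqref{e:monomial} is $\sgn(g)$,
so $(-1)^{L(g)}=\sgn(g)$.

Second, let $F_{I,J}$ be a square. By~\eqref{e:det}, the function
$\ell_{\bar4,\bar4}-\ell_{I,J}-\ell_{I^c,J^c}$ is integer-valued on $Y_{I,J}$,
so it equals a constant $c$. Therefore
\[
  L(g)=c+L_J(g)+L_{J^c}(g)\qquad\text{for all }g\in F_{I,J}.
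\]
Exchanging the two values of $g$ on $J^c$ is an involution of $F_{I,J}$ that
reverses $\sgn(g)$ and preserves $c+L_J(g)$. So the signed sum of $c+L_J$ over
$F_{I,J}$ is zero. Exchanging the two values on $J$ shows the same for
$L_{J^c}$. Thus $L[F_{I,J}]=0$, and we have the required contradiction.
\end{proof}

\begin{remark}
This recovers the computer-assisted result \cite[Theorem~4.7]{Bilich}, because
the weakly admissible maps considered there satisfy~\eqref{e:block}. On a
simplex with vertices $g_0,\dots,g_l\in F_{I,J}$, such a map is the permutation
matrix of $g_0$ times a matrix that is block diagonal along the orbits of the
group generated by the $g_0^{-1}g_k$, and $J$ is a union of these orbits.
\end{remark}

\section{Multivariable dynamical systems}\label{s:algebras}

\subsection{Piecewise conjugacy and the Fock representation}

\begin{definition}\label{d:pc}
Two $n$-variable systems $(X,\sigma)$ and $(X',\tau)$ are \emph{piecewise
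conjugate} if there are a homeomorphism $\psi\colon X\to X'$ and an open cover
$\{W_g\}_{g\in S_n}$ of $X$ such that $\tau_{g(j)}\circ\psi=\psi\circ\sigma_j$
on $W_g$ for all $g$ and $j$.
\end{definition}

For a word $w=i_1\cdots i_k$ in the letters $1,\dots,n$, put
$\sigma_w=\sigma_{i_1}\circ\dots\circ\sigma_{i_k}$; the empty word $\emptyset$
gives the identity map. The \emph{full Fock representation} acts on the Hilbert
space with orthonormal basis $\{\xi_{x,w}\}$, indexed by points $x\in X$ and
words $w$, by
\[
  f\,\xi_{x,w}=f(\sigma_w(x))\,\xi_{x,w},\qquad \fs_i\,\xi_{x,w}=\xi_{x,iw}.
\]
It is injective on $\cA_0(X,\sigma)$ and extends to a completely isometric
representation of $\cA(X,\sigma)$; see \cite{DK11}, or the summary in
\cite[Section~2]{DR}. We identify both algebras with their images. The $\fs_i$
are then isometries with mutually orthogonal ranges.

\begin{lemma}\label{l:expansion}
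Let $A$ be $\cA_0(X,\sigma)$ or $\cA(X,\sigma)$. Each $T\in A$ has a unique
expression $T=f+\sum_{i}\fs_iT_i$ with $f\in C(X)$ and $T_i\in A$.
\end{lemma}

\begin{proof}
In any such expression,
$f(x)=\langle T\xi_{x,\emptyset},\xi_{x,\emptyset}\rangle$ and
$T_i=\fs_i^*(T-f)$. So $f$ and $T_i$ are unique, depend linearly on $T$, and
have norm at most $2\|T\|$. Existence in $\cA_0(X,\sigma)$ follows
from~\eqref{e:cov}, and the norm bound extends it to the closure
$\cA(X,\sigma)$.
\end{proof}

\subsection{Isomorphisms in the absence of fixed points}

We say that $(X,\sigma)$ has \emph{no fixed points} if $\sigma_i(x)\ne x$ for
all $i$ and $x$. For $f\in C(X)$ and $x\in X$, write
\[
  D_\sigma(f,x)=\diag\bigl(f(\sigma_1(x)),\dots,f(\sigma_n(x))\bigr).
\]

\begin{proposition}\label{p:matrix}
Let $(X,\sigma)$ and $(X,\tau)$ be $n$-variable systems with no fixed points.
Suppose that their tensor algebras, or their covariance algebras, are
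isomorphic as complex algebras. Then there are a homeomorphism $\varphi$ of $X$
and a continuous map $v\colon X\to\GL_n(\C)$ such that the system
$\rho_j=\varphi^{-1}\circ\sigma_j\circ\varphi$ satisfies
\begin{equation}\label{e:similar}
  D_\rho(f,x)=v(x)^{-1}D_\tau(f,x)\,v(x)
  \qquad\text{for all $f\in C(X)$ and $x\in X$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be either algebra of $(X,\sigma)$, and put $K=\sum_i\fs_iA$. By
Lemma~\ref{l:expansion} and~\eqref{e:cov}, $K$ is a two-sided ideal and
$A/K=C(X)$. The algebraic square of $K$ is $K^2=\sum_i\fs_iK$. By the
uniqueness in Lemma~\ref{l:expansion}, the $C(X)$-bimodule $K/K^2$ is therefore
free as a right module, with the classes $[\fs_i]$ as a basis.

A character $\chi$ of $A$ restricts on $C(X)$ to evaluation at some point $x$.
By~\eqref{e:cov}, $f(x)\chi(\fs_i)=\chi(\fs_i)f(\sigma_i(x))$ for all $f$.
Since $\sigma_i(x)\ne x$, this forces $\chi(\fs_i)=0$, so $\chi$ vanishes on
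$K$. As the characters of $A/K=C(X)$ separate its elements, $K$ is exactly the
common kernel of the characters of $A$.

The same applies to the corresponding algebra $A'$ of $(X,\tau)$, with its
generators $\fs_i'$ and ideal $K'$. Hence an isomorphism $A\to A'$ maps $K$
onto $K'$. It induces an automorphism of $C(X)$, necessarily of the form
$f\mapsto f\circ\varphi$ for a homeomorphism $\varphi$. It also induces a
bijection $\beta\colon K/K^2\to K'/(K')^2$, which is a bimodule map over this
automorphism. In particular, $\beta$ carries a right basis to a right basis, so
$\beta[\fs_j]=\sum_i[\fs_i']\,v_{ij}$ for some $v\in\GL_n(C(X))$. Applying
$\beta$ to $f[\fs_j]=[\fs_j](f\circ\sigma_j)$ and comparing the coefficients of
$[\fs_i']$, we get
\[
  (f\circ\varphi\circ\tau_i)\,v_{ij}=v_{ij}\,(f\circ\sigma_j\circ\varphi).
\]
Replacing $f$ by $f\circ\varphi^{-1}$ gives~\eqref{e:similar}.
\end{proof}

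\section{Construction of the piecewise conjugate systems}\label{s:construction}

As in \cite[Section~6]{Bilich}, we use the open sets
$V_g=\{y\in Y:y_g>1/4\}$. They cover $Y$, since every point has a coefficient
of at least $1/3$. For $(I,J)\in\Pi$, define a piecewise linear function on $Y$
by
\[
  h_{I,J}(y)=\max\Bigl\{0,\;1-4\sum_{g\notin F_{I,J}}y_g\Bigr\}.
\]
It equals $1$ on $Y_{I,J}$, and it vanishes on $V_g$ unless $g(J)=I$. For
$j\in\bar4$, define $a_j,b_j\colon Y\to Y\times\R^\Pi$ by
\begin{equation}\label{e:ab}
\begin{aligned}
  a_j(y)&=\Bigl(y,\ \bigl(h_{I,J}(y)\,\one_J(j)\bigr)_{(I,J)\in\Pi}\Bigr),\\
  b_j(y)&=\Bigl(y,\ \bigl(h_{I,J}(y)\,\one_I(j)\bigr)_{(I,J)\in\Pi}\Bigr).
\end{aligned}
\end{equation}
If $y\in V_g$ and $h_{I,J}(y)\ne0$, then $g(J)=I$, and so
$\one_I(g(j))=\one_J(j)$. Therefore
\begin{equation}\label{e:local}
  b_{g(j)}=a_j\qquad\text{on }V_g.
\end{equation}
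In particular, all eight maps take values in $Z=a_1(Y)\cup\dots\cup a_4(Y)$.
Put
\[
  X=\bigl(Y\times\{0,1\}\bigr)\sqcup Z,
\]
and define continuous maps $\sigma_j,\tau_j\colon X\to X$, for $y\in Y$ and
$z\in Z$, by
\[
\begin{aligned}
  \sigma_j(y,0)&=a_j(y), &\qquad \sigma_j(y,1)&=a_j(y),
     &\qquad \sigma_j(z)&=(e,0),\\
  \tau_j(y,0)&=a_j(y), & \tau_j(y,1)&=b_j(y), & \tau_j(z)&=(e,0).
\end{aligned}
\]

\begin{lemma}\label{l:systems}
The space $X$ is a compact polyhedron of dimension two. The systems
$(X,\sigma)$ and $(X,\tau)$ are piecewise conjugate and have no fixed points.
\end{lemma}

\begin{proof}
The set $Z$ is the union of the graphs of four piecewise linear maps on $Y$. So
$Z$, like $Y$, is a finite union of triangles in a Euclidean space, which gives
the first claim. By~\eqref{e:local}, Definition~\ref{d:pc} is satisfied by
$\psi=\mathrm{id}$ and the open sets
\[
  W_g=V_g\times\{1\}\quad(g\ne e),\qquad
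  W_e=(V_e\times\{1\})\cup(Y\times\{0\})\cup Z.
\]
There are no fixed points because every map sends each of the two parts
$Y\times\{0,1\}$ and $Z$ into the other.
\end{proof}

\section{Non-isomorphism of the algebras}\label{s:final}

Write $\sigma\{x\}=\{\sigma_1(x),\dots,\sigma_4(x)\}$ for the \emph{set} of
successors of $x$, and similarly for other systems. In the system $(X,\sigma)$,
this set determines the order in which the successors are listed:
\begin{equation}\label{e:order}
  \sigma\{x\}=\sigma\{x'\}
  \quad\Longrightarrow\quad
  \sigma_j(x)=\sigma_j(x')\ \text{ for all }j.
\end{equation}
Indeed, if the two sets are equal, then $x$ and $x'$ lie in the same part of
$X$. On $Z$, the maps $\sigma_j$ are constant. If $x=(y,k)$ and $x'=(y',k')$
lie in $Y\times\{0,1\}$, then the first coordinate in~\eqref{e:ab} shows that
$y=y'$, so $\sigma_j(x)=a_j(y)=\sigma_j(x')$. Property~\eqref{e:order} is
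preserved under conjugation by any homeomorphism of $X$.

\begin{theorem}\label{t:main}
There are two piecewise conjugate $4$-variable dynamical systems on a compact
metrizable space of dimension two for which neither the tensor algebras nor the
covariance algebras are algebraically isomorphic. The space can be taken to be
a polyhedron.
\end{theorem}

\begin{proof}
Take the systems $(X,\sigma)$ and $(X,\tau)$ of Lemma~\ref{l:systems}, and
suppose that their tensor algebras or their covariance algebras are isomorphic.
Let $\rho$ and $v$ be given by Proposition~\ref{p:matrix}. Comparing
eigenvalues in~\eqref{e:similar} shows that $f(\rho\{x\})=f(\tau\{x\})$ for all
$f\in C(X)$. Hence $\rho\{x\}=\tau\{x\}$ for every $x\in X$.

Let $y\in Y$, and write $x_0=(y,0)$ and $x_1=(y,1)$. By~\eqref{e:local},
$\tau\{x_0\}=\tau\{x_1\}$, and so $\rho\{x_0\}=\rho\{x_1\}$. Being conjugate to
$\sigma$, the system $\rho$ has property~\eqref{e:order}. Therefore
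$D_\rho(f,x_0)=D_\rho(f,x_1)$ for all $f$. By~\eqref{e:similar}, the continuous
map
\[
  u\colon Y\to\GL_4(\C),\qquad u(y)=v(y,1)\,v(y,0)^{-1},
\]
then satisfies $D_\tau(f,x_1)\,u(y)=u(y)\,D_\tau(f,x_0)$, that is,
\[
  \diag\bigl(f(b_j(y))\bigr)_{j}\;u(y)=u(y)\;\diag\bigl(f(a_j(y))\bigr)_{j}.
\]
Given $(I,J)\in\Pi$, let $f$ be the $(I,J)$-coordinate on $Z$ and zero on the
rest of $X$. By~\eqref{e:ab}, the last identity becomes
\[
  h_{I,J}(y)\,P_I\,u(y)=h_{I,J}(y)\,u(y)\,P_J.
\]
Since $h_{I,J}=1$ on $Y_{I,J}$, the map $u$ satisfies~\eqref{e:block}. This
contradicts Theorem~\ref{t:obstruction}.
\end{proof}

\begin{remark}
The same example works for every $n\ge4$. Keep $Y$ and $\Pi$, let $j$ run from
$1$ to $n$ in~\eqref{e:ab}, and let $S_4$ fix the indices $j>4$. The proof
above gives a map $u\colon Y\to\GL_n(\C)$ satisfying~\eqref{e:block}, with each
$P_J$ extended by zeros. The pair $I=J=\bar4$ shows that the upper left
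$4\times4$ corner of $u$ is invertible, and this corner contradicts
Theorem~\ref{t:obstruction}.
\end{remark}

\end{document}
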